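\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}
\setlist{itemsep=2pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Recolor}{\textsc{Recolor}}

\title{\Large Constant-Time Dynamic $(\Delta+1)$-Coloring:\\
A Short Proof via Color-Independent Recoloring Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henzinger and Peng, and independently Bhattacharya et al., showed that a proper
$(\Delta+1)$-vertex coloring of a graph with maximum degree at most $\Delta$ can
be maintained under edge insertions and deletions in constant expected amortized
time. We give a short, self-contained proof of this theorem. It also yields the
stronger guarantee of Ghaffari and Koo that every single update takes constant
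expected time.

Our algorithm recolors the vertices along a random path whose distribution does
not depend on the current colors. The analysis then splits into a one-step
induction that bounds the probability of a conflict, and a geometric series that
bounds the cost of the path.
\end{abstract}

\section{Introduction}

In the dynamic coloring problem, edges are inserted into and deleted from a
graph whose degrees never exceed a given number $\Delta$. The task is to keep
every vertex colored with one of $\Delta+1$ colors so that adjacent vertices
differ. An inserted edge whose endpoints have the same color, a \emph{conflict},
can be repaired in $O(\Delta)$ time by inspecting the neighbors of one endpoint.
Bhattacharya, Chakrabarty, Henzinger and Nanongkai~\cite{BCHN18} used
randomization to lower the expected amortized update time to $O(\log\Delta)$.
Henzinger and Peng~\cite{HP19,HP22} and Bhattacharya, Grandoni, Kulkarni, Liu and
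Solomon~\cite{BGKLS22} lowered it to $O(1)$. More recently, Ghaffari and
Koo~\cite{GK25} removed the amortization, with a simple algorithm whose analysis
they describe as ``far more intricate'' than the earlier ones. Our goal is a
constant-time algorithm for which the analysis is simple as well.

\subsection{Our Contributions}

Following~\cite{HP19}, a dynamic graph is \emph{$\Delta$-bounded} if its maximum
degree is at most $\Delta$ at all times. We give a new proof of the following
result.\footnote{As in all of the works above, the adversary is
\emph{oblivious}: the update sequence is chosen without knowledge of the
algorithm's random bits.}

\begin{theorem}\label{thm:main}
Given $\Delta$, a proper $(\Delta+1)$-vertex coloring of a fully dynamic
$\Delta$-bounded graph on $n$ vertices can be maintained by a Las Vegas algorithm
with $O(n)$ preprocessing time and $O(1)$ expected time for each update. In
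particular, the expected amortized update time is $O(1)$.
\end{theorem}

The amortized statement is the main theorem of Henzinger and
Peng~\cite[Theorem~1.1]{HP19}, and the bound for each update is that
of~\cite{GK25}. Our contribution is the proof. It uses no levels, time stamps,
epochs, potential functions or concentration bounds. The only facts we take from
the literature are universal hashing and lazy initialization of arrays.

\subsection{Our Techniques}

We first recall the earlier approach. In~\cite{BCHN18} the vertices are arranged
in levels. A vertex that needs a new color samples it among the colors that are
held either by no neighbor or by a single, lower, neighbor. In the second case
that neighbor is recolored next. The levels are rearranged as the graph changes,
both there and in~\cite{BGKLS22}. Henzinger and Peng replace them by fixed random
ranks, and Ghaffari and Koo by fixed random levels.

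The hope is that a vertex whose repair costs about $k$ has about $k$ colors to
choose from, and so is in conflict with probability about $1/k$. Two dependencies
stand in the way.

(1) \emph{The cost of a repair.} The vertices that get recolored may share
neighbors, so the ranks seen along the way are correlated. To cope with this,
the algorithm of~\cite{HP19} separates old from new neighbors and computes median
ranks, and its analysis uses a potential function.

(2) \emph{The probability of a conflict.} A color that has survived for a while
is no longer uniformly distributed. Ghaffari and Koo~\cite{GK25} show that this
can make one particular insertion very likely to cause a conflict. The amortized
analyses in~\cite{BGKLS22,HP22} get around this by charging between epochs.

We keep the random ranks and reverse the order of the two choices: \emph{a vertex
first picks the neighbor that will be recolored next, and only then picks its
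color.} It picks a random lower-ranked neighbor, takes that neighbor's color if
no other neighbor has it, and otherwise takes a random unused color. The chosen
neighbor is recolored in both cases, even though the second case does not require
it. The recolored vertices therefore form a plain descending random walk that
ignores the colors.

For (1), such a walk can be generated while revealing the ranks one at a time.
Every rank revealed earlier lies above the current vertex, so shared neighbors do
no harm and the expected rank halves in each step. For (2), we also start a walk
with a small probability when there is no conflict. Such a walk reaches a given
pair of vertices with the same probability whether or not their colors are equal.
It thus removes old coincidences fast enough to offset the creation of new ones.

Several ingredients are borrowed. Taking a color from a single lower neighbor,
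the counting argument in Lemma~\ref{lem:spread}, and keeping a table of the
colors of higher neighbors all come from~\cite{BCHN18}. Random ranks were brought
to this problem, and analyzed by deferred decisions, in~\cite{HP19}. Redrawing a
random choice before one is forced to is also a known device: see the random
resets for dynamic matching in~\cite{BFH19} and the proactive resampling
of~\cite{BBG22}. As far as we recall, unforced recolorings are used
in~\cite{GK25} too, and we claim no credit for them. What we believe to be new is
the color-independent path, together with the two short arguments it allows
(Lemmas~\ref{lem:conflict} and~\ref{lem:cost}).

\subsection{Other Related Work}

Exploring a graph along decreasing random ranks is a standard technique in
sublinear-time algorithms~\cite{NO08,YYI12}. The amortized bound
of~\cite{BGKLS22} also holds with high probability, and~\cite{GK25} also covers
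parallel and distributed models. Besides its main theorem, \cite{HP19} contains a
lower bound, a sketch for changing $\Delta$, and results on minimum spanning
forests. We do not revisit any of these. Against an adaptive adversary the
problem appears to be much harder: after the work of~\cite{BRW25,FH25}, the best
known update time is $\tilde O(\sqrt n)$~\cite{AY26,GH26}.

\section{Preliminaries}

The graph $G=(V,E)$ has $n$ vertices and starts with no edges. It is modified by
operations $\mathbf{Insert}(u,v)$ and $\mathbf{Delete}(u,v)$, and it stays simple
and $\Delta$-bounded. We may assume $1\le\Delta<n$. A coloring
$\chi:V\to\{1,\dots,\Delta+1\}$ is \emph{proper} if no edge is monochromatic. We
store $\chi$ in an array, so $\mathbf{Query}(u)$, which asks for $\chi(u)$, takes
constant time. We work on a RAM with $\Theta(\log n)$-bit words that can draw a
uniform integer from a given range in constant time.

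\section{Maintaining a Proper $(\Delta+1)$-Vertex Coloring}

We describe the algorithm in Section~\ref{sec:alg} and prove
Theorem~\ref{thm:main} in Section~\ref{sec:analysis}.

\subsection{Data Structures and the Algorithm}\label{sec:alg}

Every vertex $v$ has a fixed \emph{rank} $r(v)$, independent and uniform in
$[0,1]$. Let $L_v$ and $H_v$ be the sets of neighbors of $v$ with lower and with
higher rank, and put
\[
   D_v:=\Delta+1-|H_v|, \qquad\text{so that}\qquad D_v\ge |L_v|+1 .
\]
A color is \emph{blank} for $v$ if no neighbor of $v$ has it. A vertex $w\in L_v$
is \emph{unique} for $v$ if no other neighbor of $v$ has the color $\chi(w)$.

\paragraph{Data structures.}
For each vertex $v$ we store (a) $\chi(v)$ and $D_v$; (b) the set $L_v$; (c) for
each color $c$, the number $\mu_v(c)$ of vertices in $H_v$ with color $c$; and
(d) the set $F_v=\{c:\mu_v(c)=0\}$. The sets are kept in arrays that allow
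insertion, deletion and access to the $i$-th element in constant time (expected,
for changes to $L_v$). The routine details are in Appendix~\ref{app:impl}.

\paragraph{Initialization.}
Each vertex gets an independent uniform color. The algorithm only compares ranks,
so it suffices to draw a uniform permutation of $V$. Preprocessing takes $O(n)$
time (Appendix~\ref{app:impl}).

\paragraph{Handling an edge update.}
When the edge $(u,v)$ is inserted or deleted, we proceed as follows.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textsc{Update}$(u,v)$
\begin{enumerate}
\item Apply the change to the graph and to the data structures.
\item For a deletion, let $z$ be the endpoint of lower rank. For an insertion,
let $z$ be the endpoint with the smaller value of $D$, breaking ties by rank.
\item Toss a coin that shows heads with probability $p:=\min\{1,8/D_z\}$.\\
If it shows heads, or if $\chi(u)=\chi(v)$, call $\Recolor(z)$.
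\end{enumerate}
\end{minipage}}

\medskip
\fbox{\begin{minipage}{0.94\textwidth}
$\Recolor(v)$
\begin{enumerate}
\item Draw $i$ uniformly from $\{1,\dots,D_v\}$. If $i\le|L_v|$, let $w$ be the
$i$-th vertex of $L_v$. Otherwise let $w=\bot$.
\item If $w\ne\bot$ and $w$ is unique for $v$, give $v$ the color $\chi(w)$.\\
Otherwise give $v$ a uniformly random blank color.
\item If $w\neq\bot$, call $\Recolor(w)$.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{The Analysis}\label{sec:analysis}

The vertices on which \Recolor{} is called during one update have decreasing
ranks. They form the \emph{recoloring path} $P$. We say that each of them is
\emph{recolored}, even if it happens to get its old color again. Steps~1 and~3 of
\Recolor{} never look at a color, which gives the key property:
\begin{itemize}
\item[$(\star)$] Given the graph and the ranks, and whatever happened before the
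call $\Recolor(z)$, the path $P$ is distributed as the random walk from $z$ that
moves from a vertex $y$ to each member of $L_y$ with probability $1/D_y$, and
stops with the remaining probability.
\end{itemize}

We begin with two lemmas on the procedure itself.

\begin{lemma}\label{lem:spread}
Suppose $\Recolor(v)$ is called with an arbitrary coloring. Then $v$ has a blank
color, and each color is given to $v$ with probability at most $2/D_v$.
\end{lemma}

\begin{proof}
Let $s$ be the number of vertices that are unique for $v$, and let $b$ be the
number of blank colors. A color that is not blank appears in $H_v$, or on a
unique vertex, or on at least two of the other $|L_v|-s$ vertices of $L_v$. Since
$s\le|L_v|<D_v$,
\[
   b\;\ge\;\Delta+1-|H_v|-s-\frac{|L_v|-s}{2}\;\ge\;\frac{D_v-s}{2}\;>\;0 .
\]
The color of a unique vertex is chosen with probability $1/D_v$. A blank color is
chosen with probability $\frac{D_v-s}{D_v}\cdot\frac1b\le\frac{2}{D_v}$. No other
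color is ever chosen.
\end{proof}

\begin{lemma}\label{lem:correct}
The coloring is proper after every update. An update takes $O(1)$ expected time,
plus $O(1+\sum_{y\in P}|L_y|)$ time if it calls \Recolor.
\end{lemma}

\begin{proof}
Assume the coloring was proper before the update. Only a newly inserted edge can
be monochromatic, and in that case $\Recolor(z)$ is called. We claim that at each
call $\Recolor(v)$, all monochromatic edges are incident to $v$. This holds at
the first call. After Step~2, the only edge that can be monochromatic is $(v,w)$,
so it holds at the next call as well. At the last call $v$ gets a blank color,
and no monochromatic edge remains.

Inserting or deleting an edge $(x,y)$ with $r(y)<r(x)$ changes one element of
$L_x$, the value $D_y$, the counter $\mu_y(\chi(x))$, and at most one element of
$F_y$. To carry out Step~2 of $\Recolor(v)$, temporarily add the colors of the
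vertices in $L_v$ to the counters $\mu_v$, updating $F_v$. Now $F_v$ is the set
of blank colors, and $w$ is unique exactly if $\mu_v(\chi(w))=1$, so the new
color is found in constant time. Then undo the additions, and record the change
of $\chi(v)$ in $\mu_y$ and $F_y$ for each $y\in L_v$. This takes $O(1+|L_v|)$
time, and $|L_v|\ge1$ for every vertex $v$ of $P$ except possibly the last.
\end{proof}

The next two lemmas bound the probability that a path is started and its expected
cost. The first uses no randomness of the ranks, and the second does not involve
colors. We prove them in Sections~\ref{sec:conflict} and~\ref{sec:cost}.

\begin{lemma}\label{lem:conflict}
Fix the update sequence and the ranks.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Initially and after each update, all distinct vertices $x,y$ satisfy
\[
   \Pr[\chi(x)=\chi(y)]\le \frac{8}{\min\{D_x,D_y\}} .
\]
\item Each update calls $\Recolor(z)$ with probability at most $2p\le 16/D_z$.
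\end{enumerate}
\end{lemma}

For a vertex $z$, let $W_z$ be the expectation of $1+\sum_{y\in P}|L_y|$ over the
walk from $z$ described in $(\star)$. It is a function of the graph and the ranks.

\begin{lemma}\label{lem:cost}
For every fixed graph of maximum degree at most $\Delta$ and every fixed vertex
$z$, we have $\E[W_z/D_z]\le3$, where the expectation is over the ranks.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Lemma~\ref{lem:correct} gives correctness. Consider an update of the edge $(u,v)$
and condition on the ranks. By Lemma~\ref{lem:conflict}(b), $\Recolor(z)$ is
called with probability at most $16/D_z$. Given that it is called, it takes
$O(W_z)$ expected time, by $(\star)$ and Lemma~\ref{lem:correct}. As
$z\in\{u,v\}$, averaging over the ranks bounds the expected update time by
\[
   O\bigl(1+\E[W_u/D_u]+\E[W_v/D_v]\bigr).
\]
The adversary is oblivious, so the graph after the update does not depend on the
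ranks. By Lemma~\ref{lem:cost} the bound is $O(1)$.
\end{proof}

\subsubsection{Bounding the Probability of a Conflict: Proof of
Lemma~\ref{lem:conflict}}\label{sec:conflict}

We use induction on the number of updates. Initially two vertices have the same
color with probability $1/(\Delta+1)$, so (a) holds. Now suppose that (a) holds
before an update of $(u,v)$. Below, $D$ refers to the graph after the update. The
update changes $D$ only at the endpoint of lower rank: an insertion decreases it
by one, and a deletion increases it by one. Since the ranks are fixed, $D$, $z$
and $p$ are not random. Let $a$ be the probability that $\Recolor(z)$ is called.

\emph{Part (b).} For a deletion we have $\chi(u)\ne\chi(v)$, so $a=p$. An
insertion increases no value of $D$. Hence, by (a) and the choice of $z$, it
causes a conflict with probability at most $\min\{1,8/D_z\}=p$. Thus $a\le2p$.

\emph{Part (a).} Fix $x\ne y$ and put $m=\min\{D_x,D_y\}$. Let $q$ and $q'$ be the
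probabilities that $\chi(x)=\chi(y)$ before and after the update. Let $h$ be the
probability that the walk from $z$ visits $\{x,y\}$. If the two colors are equal
after the update, then one of the following events has occurred.
\begin{enumerate}[label=(\roman*)]
\item \emph{They were equal before, and neither vertex was recolored.} Whatever
the old coloring is, the coin shows heads with probability $p$, and then by
$(\star)$ the path visits $\{x,y\}$ with probability $h$. So this event has
probability at most $(1-ph)\,q$.
\item \emph{One of the two was recolored and received the color that the other
had at that moment.} By $(\star)$, $\Recolor(x)$ is called with probability at
most $ah$. Given everything up to that call, $x$ receives the current color of
$y$ with probability at most $2/m$, by Lemma~\ref{lem:spread}. The same holds
with $x$ and $y$ exchanged. So this event has probability at most $4ah/m$.
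\end{enumerate}
Therefore
\begin{equation}\label{eq:step}
   q'\;\le\;(1-ph)\,q+\frac{4ah}{m}.
\end{equation}

\textbf{Case I:} the update did not increase $\min\{D_x,D_y\}$. Then $q\le8/m$.
Together with $a\le 2p$, inequality~\eqref{eq:step} gives
$q'\le(1-ph)\frac8m+ph\frac8m=\frac8m$.

\textbf{Case II:} the update increased this minimum, necessarily from $m-1$ to
$m$. Then it is a deletion, $z\in\{x,y\}$, and $D_z=m$. If $m\le8$, there is
nothing to prove. Otherwise $h=1$, $a=p=8/m$ and $q\le 8/(m-1)$,
so~\eqref{eq:step} gives
\[
   q'\;\le\;\frac8m\Bigl(\frac{m-8}{m-1}+\frac4m\Bigr)
     \;=\;\frac8m\Bigl(1-\frac{7}{m-1}+\frac4m\Bigr)\;\le\;\frac8m .
\]
This completes the induction. \qed

\subsubsection{Bounding the Cost of a Recoloring Path: Proof of
Lemma~\ref{lem:cost}}\label{sec:cost}

We generate the walk by rejection sampling. Give each vertex $y$ \emph{ports}
$0,1,\dots,\Delta$, and attach its edges to distinct nonzero ports in a fixed
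way. The other ports are \emph{empty}. To \emph{probe} $y$, draw independent
uniform ports of $y$ until one of them does not lead to $H_y$, and return that
port. The result is uniform over $D_y$ ports, one of which is port~$0$.

Consider the following experiment. Probe $z$ once, and abort unless port~$0$ is
returned. Otherwise set $v_0=z$ and, for $i=0,1,\dots$, probe $v_i$ afresh. If
the returned port is empty, stop; if not, let $v_{i+1}$ be the vertex it leads
to. Given the ranks, the experiment survives the first probe with probability
$1/D_z$ and then produces the walk of $(\star)$. Put $\rho_i=r(v_i)$ and
$\ell_i=|L_{v_i}|$ if $v_i$ is defined, and $\rho_i=\ell_i=0$ otherwise. Then
\begin{equation}\label{eq:sum}
   \E[W_z/D_z]\;=\;\E[1/D_z]+\sum_{i\ge0}\E[\ell_i]
   \;\le\;1+\sum_{i\ge0}\E[\ell_i].
\end{equation}

Reveal $r(z)$ at the start, and reveal the rank of any other vertex when a port
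leading to it is first drawn. At every moment the unrevealed ranks are
independent and uniform. From the time $v_i$ is defined until the last draw of
its probe, \emph{every revealed vertex other than $v_i$ ranks above $v_i$}.
Indeed, such a vertex either is an earlier vertex of the walk or was rejected as
a higher neighbor of one of $v_0,\dots,v_i$. (The first probe returned an empty
port, so it too revealed only rejected vertices.) This has two consequences.
\begin{itemize}
\item When $v_i$ is defined, all members of $L_{v_i}$ are still unrevealed. There
are at most $\Delta$ unrevealed neighbors of $v_i$, and each lies in $L_{v_i}$
with probability $r(v_i)$. Hence $\E[\ell_i]\le\Delta\,\E[\rho_i]$.
\item If $v_{i+1}$ exists, it is unrevealed until the draw that selects it, and
it is selected exactly because its rank turns out to be below $r(v_i)$. Its rank
is therefore uniform in $[0,r(v_i)]$. Hence $\E[\rho_{i+1}]\le\E[\rho_i]/2$.
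\end{itemize}

It remains to bound $\E[\rho_0]=\E[r(z)/D_z]$. Given $r(z)=\alpha$, each of the
$\Delta$ nonzero ports of $z$ counts toward $D_z$ independently, with probability
$\alpha$ if it carries an edge and with probability $1$ if it is empty. So $D_z$
stochastically dominates $1+\mathrm{Bin}(\Delta,\alpha)$, and
\[
   \E[\rho_0\mid r(z)=\alpha]
   \;\le\;\sum_{k=0}^{\Delta}\binom{\Delta}{k}
          \frac{\alpha^{k+1}(1-\alpha)^{\Delta-k}}{k+1}
   \;=\;\frac{1-(1-\alpha)^{\Delta+1}}{\Delta+1}
   \;\le\;\frac1{\Delta+1}.
\]
Thus $\sum_{i\ge0}\E[\ell_i]\le\frac{\Delta}{\Delta+1}\sum_{i\ge0}2^{-i}<2$, and
the lemma follows from~\eqref{eq:sum}. \qed

\appendix
\section{Deferred Implementation Details}\label{app:impl}

\paragraph{The sets $F_v$.}
We store a permutation of the $\Delta+1$ colors, its inverse, and $|F_v|$, so
that $F_v$ is a prefix of the permutation. To insert or delete a color, swap it
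to the boundary of the prefix and move the boundary by one. Initially the
permutation is the identity and $|F_v|=\Delta+1$.

\paragraph{The sets $L_v$.}
We store $L_v$ as a prefix of an array of length $\Delta$. An insertion appends
an element, and a deletion fills the gap with the last element. Positions are
looked up in one hash table with chaining, keyed by edges, with $2^j\ge n\Delta$
buckets for the least such $j$. We hash a $k$-bit key to the top $j$ bits of its
product with a random odd number modulo $2^k$. Two distinct keys then collide
with probability at most $2/2^j$~\cite{DHKP97}. The table holds at most
$n\Delta/2$ keys, and the keys stored and accessed do not depend on the hash
function, so each operation takes $O(1)$ expected time. The procedure \Recolor{}
does not use this table.

\paragraph{Initialization in $O(n)$ time.}
The arrays occupy $O(n\Delta)$ words. Apart from $O(n)$ words, each cell has an
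initial value that can be computed from its address: a zero counter, an entry of
the identity permutation, or an empty bucket. We do not write these values, and
use lazy initialization~\cite[Exercise~2.12]{AHU74} instead. Keep a stack of the
addresses written so far, and with each written cell the position of its address
on the stack. A cell counts as written only if its stored position lies within
the stack and holds its address. Any other cell is read as having its initial
value. This costs $O(1)$ time to set up and $O(1)$ time per access. The remaining
work is to draw the permutation of $V$ and the initial colors and to set the
$O(n)$ remaining words, which takes $O(n)$ time.

\end{document}
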